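\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\begin{abstract}
Let $X(n)$ be a Steinhaus random multiplicative function. We give a short proof of the upper and lower bounds of Benatar and Nishry for
\[
\sup_{|t|\le N^C}\Big|\frac1{\sqrt N}\sum_{n\le N}X(n)n^{it}\Big|,
\]
in their entire range of $C$ and with slightly better exponents. The lower bound comes from the resonance method, which an elementary variance estimate makes available even when the range of $t$ is far shorter than the sum. The only fact needed about the distribution of primes is Chebyshev's bound.
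\end{abstract}

\title[Extremal bounds for random Dirichlet polynomials]{A short proof of the extremal bounds for Dirichlet polynomials with random multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Set-up and the main result}

Attach to the primes independent random variables $X(p)$, each uniform on the unit circle, and extend $X$ to the positive integers by complete multiplicativity. This is the \textsl{Steinhaus random multiplicative function}. We are concerned with
\[
D_N(t)=\frac1{\sqrt N}\sum_{n\le N}X(n)n^{it}
\qquad\text{and}\qquad
\cS(N,T)=\sup_{|t|\le T}|D_N(t)|.
\]
Benatar and Nishry \cite{BN} showed that $\cS(N,N^C)=\exp((\log N)^{1/2+o(1)})$ with high probability for each fixed $C>0$, and they obtained bounds in which $C$ may vary widely with $N$. The aim of this note is to give a simple proof of their theorem, in the following somewhat stronger form. We write $\log_2 x$ for $\log\log x$, and \textsl{asymptotically almost surely} means with probability tending to $1$ as $N\to\infty$.

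\begin{thm}\label{main}
Fix $\varepsilon>0$ and let $T=N^{C(N)}$, where
\begin{equation}\label{range}
\frac{(\log_2N)^2}{\log N}\le C(N)\le\log N
\end{equation}
for all large $N$. Then, asymptotically almost surely,
\begin{equation}\label{bounds}
\exp\bigg(\frac{\sqrt{C(N)\log N}}{44\log_2N}\bigg)\le \cS(N,T)\le\exp\Big((1+\varepsilon)\sqrt{C(N)\log N\log_2N}\Big).
\end{equation}
For the upper bound, the condition $C(N)\le\log N$ may be dropped.
\end{thm}

\begin{rmks}$\,$
\begin{enumerate}[label=(\alph*)]
\item In \cite[Theorem 1.1]{BN} the hypothesis is $(\log_2N)^9/\log N\le C(N)\le(\log N)^\gamma$ with a fixed $\gamma\in(0,1)$. The lower bound there is $\gg_\gamma\exp(B\sqrt{C(N)\log N}/(\log_2N)^2)$ for an absolute $B>0$. The upper bound has $\frac32+\varepsilon$ in place of $1+\varepsilon$, and is also asserted for all $C>1$. Each of these statements is contained in Theorem \ref{main}.
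\item The proof is quantitative; see Propositions \ref{upper} and \ref{lower}.
\end{enumerate}
\end{rmks}

\subsection{Background and related results}

The lower bound is the difficult half of the theorem. In \cite{BN} it is obtained by showing that $\int_{-T}^T|D_N(t)|^{2k}\,dt$ concentrates around its mean for a large $k$, once the integers with many prime factors have been removed from $D_N$. Controlling the variance takes estimates for divisor functions of growing order in short intervals, and these occupy much of that paper.

Xu and Yang \cite{XY} found a shorter route when $T$ is large, through the resonance method of Soundararajan \cite{Sou} (see also Hilberdink \cite{Hil}). For fixed $\delta,\gamma\in(0,1)$, large $N$ and $2/\delta\le C(N)\le(\log N)^\gamma$, they proved that
\[
\cS(N,T)\ge\exp\Big(\sqrt{(1-\delta)\log T/\log_2T}\Big)
\]
for \textsl{every} realisation of $X$. In that range their bound is stronger than ours, by a factor of order $\sqrt{\log_2T}$ in the exponent, and we do not recover it. Their argument uses a multiplicative resonator, Rankin's trick and two estimates of Hough \cite{Hou}. Dong, Song, Wang, Zhang and Zhao \cite{DSWZZ} have further results of this kind, again with $T$ larger than $N$. Such arguments need $T$ to exceed the length of the sum in order to discard the off-diagonal terms. Some restriction of this sort is unavoidable: no lower bound like \eqref{bounds} holds for all realisations when $C<1/2$ is fixed (see section \ref{contrast}). As far as we know, \cite{BN} has so far been the only proof for the whole range.

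Like Xu and Yang, we compare the mean square of $D_NR$ with that of a resonator $R$ twisted by $X$. Like Benatar and Nishry, we treat the off-diagonal terms by a variance bound. The simplification is that, when the two ideas are combined, the variance is needed only for a \textsl{second} moment, and the trivial bound on the coefficients suffices. For a polynomial of length $M$ with bounded coefficients, the off-diagonal terms of the mean square over $[-T,T]$ are typically $O(M\sqrt{\log M/T})$ (Lemma \ref{variance}). Thus the condition $T>M$ is replaced by $T>\log M$. Multiplying by a resonator of length $T^{1/8}$ costs only a power of $T$ that we can afford. No divisor sums in short intervals arise, no integers have to be removed, and one argument covers all of \eqref{range}. Variance bounds for mean squares in $t$ also appear, for random Euler products and in a much more delicate form, in work of Harper, Soundararajan and Xu \cite{HSX}.

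Our resonator has all its coefficients equal to $0$ or $1$ and is analysed by a single binomial count. Sets of products of small primes have been used in this way since G\'al's work on GCD sums \cite{Gal}. The device of counting pairs that differ in a prescribed number of primes is found in Aistleitner \cite{Ais}; see also Bondarenko and Seip \cite{BS}.

The upper bound involves no new idea. We follow the moment method of \cite{BN}, where the approach is credited to Harper, and shorten it with Gallagher's form of the Sobolev inequality \cite{Gallagher}. The moments are bounded by a classical parametrisation (see Vaughan and Wooley \cite{VW}). Sharper moment estimates are due to Granville and Soundararajan \cite{GS} and Harper \cite{Har}, but we do not need them.

\subsection{Notation}
Throughout, $N\ge2$ is an integer and $L=1+\log N$, so that $\sum_{n\le N}1/n\le L$. Constants implied by $O$ and $\ll$ are absolute. We write $\pi(y)$ for the number of primes up to $y$, and use Chebyshev's bound in the weak form $\pi(y)\ge y/(4\log y)$ for large $y$. Independence and unique factorisation give the orthogonality relation
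\begin{equation}\label{orth}
\E\big[X(m)\overline{X(n)}\big]=\begin{cases}1,&m=n,\\0,&m\ne n.\end{cases}
\end{equation}

\section{Two divisor sums}

Each half of Theorem \ref{main} rests on counting the solutions of one multiplicative equation.

\subsection{An upper bound}
Let $\tau_{k,N}(n)$ be the number of ways to write $n=n_1\cdots n_k$ with positive integers $n_1,\dots,n_k\le N$.

\begin{lem}\label{countupper}
For every integer $k\ge1$,
\[
\sum_n\tau_{k,N}(n)^2\le N^kL^{k(k-1)}.
\]
\end{lem}

\begin{proof}
The sum counts the solutions of $m_1\cdots m_k=n_1\cdots n_k$ with all variables at most $N$. Given a solution, factor both sides into primes and match the primes on the left, one by one, with equal primes on the right. Let $g_{ij}$ be the product of the primes taken from $m_i$ and matched into $n_j$. The $k\times k$ matrix $(g_{ij})$ has row products $m_i$ and column products $n_j$, so it determines the solution. Each row has product at most $N$, and hence can be chosen in at most
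\[
\sum_{g_1,\dots,g_{k-1}\le N}\frac{N}{g_1\cdots g_{k-1}}\le NL^{k-1}
\]
ways.
\end{proof}

\subsection{A lower bound}
Given $k\ge1$, let $\cR$ be the set of all products of exactly $k$ distinct primes chosen from the first $2k$ primes, and put
\begin{equation}\label{rho}
\rho(n)=\#\{(d,m):\ d\in\cR,\ 1\le m\le N,\ dm=n\}.
\end{equation}

\begin{lem}\label{countlower}
Suppose that $1\le j\le k$ are integers, $2k\le\pi(y)$ and $y^j\le N$. Then
\[
\sum_n\rho(n)^2\ge\frac{N|\cR|}{2}\Big(\frac{k^2}{j^2y}\Big)^j.
\]
\end{lem}

\begin{proof}
The sum counts the solutions of $dm=d'm'$ with $d,d'\in\cR$ and $m,m'\le N$. Take any $d\in\cR$. Let $u$ be a product of $j$ of the $k$ primes dividing $d$, let $v$ be a product of $j$ of the remaining $k$ primes, and let $h\le N/y^j$ be a positive integer. Since $u,v\le y^j$, we get a solution by setting
\[
d'=dv/u,\qquad m=hv,\qquad m'=hu.
\]
Different choices give different solutions, because $v/u$ is the fraction $d'/d$ in lowest terms. There are therefore at least $|\cR|\binom kj^2\lfloor N/y^j\rfloor$ solutions. Now use $\binom kj\ge(k/j)^j$, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$.
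\end{proof}

\section{Proof of the main result}

We abbreviate $\cS(N,T)$ to $\cS$. In terms of $T$, the hypothesis \eqref{range} reads
\begin{equation}\label{rangeT}
(\log_2N)^2\le\log T\le(\log N)^2.
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{upper}
For all $N\ge2$ and $T>1$,
\[
\E[\cS]\le2L\exp\big(\sqrt{\log T\log L}\big).
\]
\end{prop}

\begin{proof}
Let $k\ge1$ be an integer and put
\[
F(t)=D_N(t)^k=N^{-k/2}\sum_{n\le N^k}\tau_{k,N}(n)X(n)n^{it}.
\]
By \eqref{orth} and Lemma \ref{countupper}, for every $t$,
\[
\E|F(t)|^2\le L^{k(k-1)},\qquad \E|F'(t)|^2\le(k\log N)^2L^{k(k-1)}.
\]
For $s,t\in[-T,T]$ we have $|F(s)|^2\le|F(t)|^2+\int_{-T}^T2|FF'|$. Average this over $t$, and use $2T\ge1$ and $2|FF'|\le|F|^2+|F'|^2$, to obtain
\[
\cS^{2k}\le\int_{-T}^T\big(2|F(t)|^2+|F'(t)|^2\big)\,dt.
\]
Consequently
\[
\E[\cS^{2k}]\le2T\big(2+(k\log N)^2\big)L^{k(k-1)}\le(2kL)^2\,TL^{k(k-1)}.
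\]
Since $(2kL)^{1/k}\le2L$, H\"older's inequality gives
\[
\E[\cS]\le2L\exp\Big(\frac{\log T}{2k}+\frac{(k-1)\log L}{2}\Big).
\]
With $k=\lceil\sqrt{\log T/\log L}\,\rceil$, each of the two terms in the exponent is at most $\frac12\sqrt{\log T\log L}$.
\end{proof}

\noindent\textbf{Concluding the proof of the upper bound in \eqref{bounds}.}
We have $\log L\sim\log_2N$. The first inequality in \eqref{rangeT} implies that $\log(2L)=o(\sqrt{\log T\log_2N})$. So by Proposition \ref{upper} and Markov's inequality, the upper bound in \eqref{bounds} fails with probability at most
\[
\exp\big(-(\varepsilon+o(1))\sqrt{\log T\log_2N}\big)=o(1).
\]
The second inequality in \eqref{rangeT} has not been used. \qed

\subsection{The lower bound}

For a Dirichlet polynomial $F$, write
\[
I(F)=\frac1{2T}\int_{-T}^T|F(t)|^2\,dt.
\]
The following lemma takes the place of the usual mean value theorem.

\begin{lem}\label{variance}
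Let $M\ge1$, $T>0$ and $F(t)=\sum_{n\le M}a_nX(n)n^{it}$, where the $a_n$ are real numbers with $|a_n|\le A$. Then
\[
\E[I(F)]=\sum_{n\le M}a_n^2,\qquad \Var[I(F)]\le\frac{4A^4M^2(1+\log M)}{T}.
\]
\end{lem}

\begin{proof}
Expand $|F|^2$ as a sum over pairs $(m,n)$, and write $m=gu$, $n=gv$ with $u,v$ coprime. Since $|X(g)|=1$, integration gives
\[
I(F)=\sum_{\substack{u,v\le M\\ \gcd(u,v)=1}}c(u,v)\,K\Big(T\log\frac uv\Big)X(u)\overline{X(v)},
\qquad c(u,v)=\sum_{g\le M/\max(u,v)}a_{gu}a_{gv},
\]
where $K(x)=(\sin x)/x$ and $K(0)=1$. By \eqref{orth}, the variables $X(u)\overline{X(v)}$ attached to distinct reduced fractions $u/v$ are orthonormal. So the term $u=v=1$, which equals $\sum a_n^2$, is the mean, and the variance is the sum of the squares of the other coefficients.

By symmetry it is enough to consider $v=u-h$ with $1\le h<u$. Then $|c(u,v)|\le A^2M/u$ and $\log(u/v)\ge h/u$. As $|K(x)|\le\min(1,1/|x|)$, we find that
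\[
\Var[I(F)]\le2\sum_{u\le M}\frac{A^4M^2}{u^2}\sum_{h\ge1}\min\Big(1,\frac u{Th}\Big)^2.
\]
The inner sum is at most $\int_0^\infty\min(1,u/(Tx))^2\,dx=2u/T$, and summing over $u$ finishes the proof.
\end{proof}

\begin{prop}\label{lower}
Suppose that $T$ exceeds a suitable absolute constant and that $\log T\le(\log N)^2$. Then
\[
\Prob\bigg(\cS<\exp\Big(\frac{\sqrt{\log T}}{22\log_2T}\Big)\bigg)\ll\frac{\log(NT)}{\sqrt T}.
\]
\end{prop}

\begin{proof}
Set
\[
y=\log T,\qquad k=\Big\lfloor\frac{y}{8\log y}\Big\rfloor,\qquad j=\Big\lfloor\frac{k}{e\sqrt y}\Big\rfloor,\qquad Q=T^{1/8}.
\]
For large $T$ we have $1\le j\le k$, and $2k\le\pi(y)$ by Chebyshev's bound. Also $y^j\le e^{\sqrt y}\le N$. Thus Lemma \ref{countlower} applies. Every element of $\cR$ is at most $y^k\le Q$, and in particular $|\cR|\le Q$. Define
\[
R(t)=\sum_{d\in\cR}X(d)d^{it},\qquad
F(t)=\sqrt N\,D_N(t)R(t)=\sum_{n\le NQ}\rho(n)X(n)n^{it},
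\]
with $\rho$ as in \eqref{rho}. Since $|F|^2\le N\cS^2|R|^2$ on $[-T,T]$,
\begin{equation}\label{resonance}
I(F)\le N\cS^2I(R).
\end{equation}
By Lemmas \ref{variance} and \ref{countlower}, together with $k^2/(j^2y)\ge e^2$,
\begin{equation}\label{means}
\E[I(R)]=|\cR|,\qquad \E[I(F)]\ge\tfrac12e^{2j}N|\cR|\ge N|\cR|.
\end{equation}
Now apply the variance bound of Lemma \ref{variance} to $R$ with $(A,M)=(1,Q)$, and to $F$ with $(A,M)=(|\cR|,NQ)$. This gives
\[
\frac{\Var[I(R)]}{\E[I(R)]^2}\ll\frac{Q^2\log T}{T},\qquad
\frac{\Var[I(F)]}{\E[I(F)]^2}\ll\frac{|\cR|^2Q^2\log(NT)}{T}.
\]
As $|\cR|^2Q^2\le Q^4=\sqrt T$, both ratios are $O(\log(NT)/\sqrt T)$. By Chebyshev's inequality, outside an event of probability $O(\log(NT)/\sqrt T)$ we have
\[
I(R)\le2\,\E[I(R)]\qquad\text{and}\qquad I(F)\ge\tfrac12\,\E[I(F)].
\]
When both hold, \eqref{resonance} and \eqref{means} yield $\cS^2\ge e^{2j}/8$. This proves the proposition, because $j\sim\sqrt{\log T}/(8e\log_2T)$ as $T\to\infty$ and $8e<22$.
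\end{proof}

\noindent\textbf{Concluding the proof of the lower bound in \eqref{bounds}.}
The first inequality in \eqref{rangeT} shows that $T\to\infty$ and $\log(NT)/\sqrt T\to0$. The second allows us to apply Proposition \ref{lower}, and also gives $\log_2T\le2\log_2N$. Hence $\cS\ge\exp(\sqrt{\log T}/(44\log_2N))$ asymptotically almost surely, and Theorem \ref{main} is proved. \qed

\subsection{Contrasting the deterministic case}\label{contrast}

We close by showing that the exceptional event in Proposition \ref{lower} cannot be dispensed with. Let $\chi$ be the non-principal character modulo $3$, and let $f$ be the completely multiplicative function with $f(3)=1$ and $f(p)=\chi(p)$ for $p\ne3$. This example was studied by Borwein, Choi and Coons \cite{BCC}. The partial sums of $\chi$ are $0$ or $1$, so for $1\le x\le N$,
\[
0\le\sum_{n\le x}f(n)=\sum_{\substack{a\ge0\\3^a\le x}}\ \sum_{m\le x/3^a}\chi(m)\le L.
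\]
Partial summation now gives
\[
\sup_{|t|\le T}\Big|\frac1{\sqrt N}\sum_{n\le N}f(n)n^{it}\Big|\le\frac{L(1+T\log N)}{\sqrt N},
\]
which tends to $0$ when $T=N^C$ with a fixed $C<1/2$. In this part of the range, then, any proof of the lower bound has to use the randomness of $X$. In ours it enters only through Lemma \ref{variance}.

\end{document}
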